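# Attainable Viscosity Tensors of Isotropically Forced Rotating Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry lists the terms allowed in the effective viscosity tensor of a rotating fluid, but it does not say which values occur. We determine the attainable set for homogeneous and isotropic forcing, where rotation is the only source of anisotropy. At every nonzero rotation rate this set is exactly an eight-dimensional linear space, which produces seven independent forces. The coefficients obey no relation and no inequality. Moreover, a single forcing, independent of the angular velocity, can make the eight coefficients approximate arbitrary continuous functions of rotation rate and frequency over any bounded range. The flows are smooth periodic solutions of the Navier-Stokes equation, globally attracting in their periodicity cell. No closure is used.

## I. Introduction

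The small-scale motions of a rotating fluid act on its large scales through an effective viscosity, which inherits a preferred axis from the angular velocity $\boldsymbol\Omega$. This viscosity enters the transport of angular momentum in stars and the dissipation of tides. It can depend on both the rotation rate and the frequency of the large-scale motion [1].

Gaite [2] derived the general axisymmetric viscosity tensor of homogeneous rotating turbulence. For incompressible flow it has fourteen coefficients, which are functions of $\Omega^2$, and it gives a force with nine terms. He concluded that an antisymmetric stress must be kept, and he obtained sign conditions by requiring nonnegative dissipation. Khain et al. [3] later classified the viscosities of all cylindrically symmetric fluids, and Rao and Bradlyn [4] analyzed how different tensors can give the same bulk force. Such classifications are upper bounds on what the dynamics can produce.

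On the dynamical side, particular tensors have been computed. For isotropic Gaussian forcing, Ref. [5] found the isotropic viscosity and one nondissipative term at lowest order, and conjectured that the remaining terms appear at higher orders in $\Omega$. Quasilinear theory gives expressions at arbitrary rotation rate [6]. Without rotation, the multiscale method of Dubrulle and Frisch [7] has revealed periodic flows with negative or complex eddy viscosities [8,9]. These works do not determine the set of possible tensors.

Here we determine that set. Six of the fourteen coefficients are absent, and the other eight are completely free, as is their dependence on rotation rate and frequency. The main difficulty is the isotropy of the forcing. One cannot prescribe a convenient flow and then compute the force that sustains it, since that force would depend on $\boldsymbol\Omega$. One force has to work for all orientations of $\boldsymbol\Omega$ at once.

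Section II defines the viscosity tensor and relates it to the response function. Section III gives its axisymmetric form and states the realization theorem, which is proved in Sec. IV. Section V compares the result with other approaches. The stability estimates are in the appendix.

## II. Equations of motion and large-scale response

We write the transverse rotating Navier-Stokes equation, at unit density, as

$$\partial_t\mathbf u+L\mathbf u+\mathcal P(\mathbf u\cdot\nabla\mathbf u)=\mathbf f,\qquad L=-\nu\nabla^2+2\mathcal P\,\boldsymbol\Omega\times{}, \tag{1}$$

where $\mathcal P$ projects onto solenoidal fields. Fields are $2\pi$-periodic in each coordinate and have zero cell average. The cell average is denoted by $\langle\cdot\rangle$, and the Sobolev norm of order $s$ by $\|\cdot\|_s$. Since $\boldsymbol\Omega$ is axial, Eq. (1) preserves *odd* fields, $\mathbf u(-\mathbf x)=-\mathbf u(\mathbf x)$.

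On a mode $\mathbf y\sin\mathbf p\cdot\mathbf x$, with $\mathbf n=\mathbf p/p$ and $\mathbf y\cdot\mathbf n=0$, the operator $L$ acts as $\nu p^2+2(\boldsymbol\Omega\cdot\mathbf n)\,\mathbf n\times{}$. For the circular polarization $\mathbf h$, defined by $i\mathbf n\times\mathbf h=\mathbf h$, this gives

$$e^{-tL}\,\mathbf h\sin\mathbf p\cdot\mathbf x=e^{-\nu p^2t+2it\boldsymbol\Omega\cdot\mathbf n}\,\mathbf h\sin\mathbf p\cdot\mathbf x. \tag{2}$$

### A. Basic flows

Fix $\nu,\Omega_0,\omega_0>0$. Let $\mathbf f$ be smooth, odd, solenoidal and $T$-periodic in time. We call $\mathbf f$ *admissible* if, for every $|\boldsymbol\Omega|\le\Omega_0$, Eq. (1) has a smooth, odd, $T$-periodic solution $\mathbf v$ with

$$\int_0^T\|\mathbf v\|_{C^1}\,dt\le c_*\nu T. \tag{3}$$

Here $c_*<1$ is a numerical constant fixed in the appendix. The Coriolis force does no work, so any other solution in the cell satisfies

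$$\|\mathbf u(t)-\mathbf v(t)\|_0\le\|\mathbf u(0)-\mathbf v(0)\|_0\exp\int_0^t\big(\|\nabla\mathbf v\|_\infty-\nu\big)\,dt'. \tag{4}$$

This inequality holds for Leray-Hopf weak solutions as well [10]. Hence $\mathbf v$ is unique and attracts all solutions in the cell exponentially.

### B. Viscosity tensor and response function

Following Ref. [7], consider a weak perturbation $e^{i(\mathbf k\cdot\mathbf x-\omega t)}(\mathbf U+\mathbf W)$. The amplitude $\mathbf U\perp\mathbf k$ is constant, and $\mathbf W$ has the periods of $\mathbf v$ and zero cell average. With $\nabla_k=\nabla+i\mathbf k$, the linearized equation gives $\nabla_k\cdot\mathbf W=0$ and

$$(\partial_t-i\omega-\nu\nabla_k^2)\mathbf W+\mathcal P_kQ\big[2\boldsymbol\Omega\times\mathbf W+\mathbf v\cdot\nabla_k(\mathbf U+\mathbf W)+(\mathbf U+\mathbf W)\cdot\nabla\mathbf v\big]=0. \tag{5}$$

Here $Q$ removes the cell average and $\mathcal P_k$ is the projector built from $\nabla_k$. For small $k$ and any $\mathbf U$, this problem has a unique periodic solution, analytic in $\mathbf k$ (see the appendix).

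Let $A_{mn}=ik_mU_n$ be the large-scale velocity gradient and $S$ its symmetric part. We write $\mathbf a\odot\mathbf b=\mathbf a\otimes\mathbf b+\mathbf b\otimes\mathbf a$, and we take all stresses modulo multiples of the identity. The large-scale stress is $\sigma=2\nu S-\langle\mathbf v\odot\mathbf W\rangle$. Since $\mathbf v$ is odd, $\mathbf W(\mathbf x;-\mathbf k)=\mathbf W(-\mathbf x;\mathbf k)$, so $\sigma$ is odd in $\mathbf k$. Its time average defines the viscosity tensor:

$$\overline{\sigma}_{ij}=\tau_{ijmn}(\boldsymbol\Omega,\omega)\,A_{mn}+O(k^3). \tag{6}$$

The stress is symmetric, so $\tau$ lies in the complexification of the 40-dimensional space $\mathcal V$ of linear maps from traceless matrices to symmetric traceless matrices. Put

$$K=\{(\boldsymbol\Omega,\omega):|\boldsymbol\Omega|\le\Omega_0,\ |\omega|\le\omega_0\}.$$

Let $\mathcal C$ be the real space of continuous functions $K\to\mathcal V\otimes\mathbb C$ that are complex conjugated under $\omega\to-\omega$, with the uniform norm. Every admissible force defines an element $\tau_f$ of $\mathcal C$.

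To connect with the response function, add a weak transverse force $\mathbf f_1e^{i(\mathbf k\cdot\mathbf x-\omega t)}$ and let $\mathbf U$ be $T$-periodic. The cell average of the linearized equation is

$$(\partial_t-i\omega)\mathbf U+2(\boldsymbol\Omega\cdot\hat{\mathbf k})\,\hat{\mathbf k}\times\mathbf U=\mathcal P(\mathbf k)\,\sigma\, i\mathbf k+\mathbf f_1,$$

in which the stress term is $O(k^2)$. Suppose that neither of $\omega\pm2\boldsymbol\Omega\cdot\hat{\mathbf k}$ is a nonzero multiple of $2\pi/T$. Then the oscillating harmonics of $\mathbf U$ are $O(k^2)$ relative to its time average, and they react on it at order $k^4$. The response function, defined by $\overline{\mathbf U}=G\mathbf f_1$, therefore obeys

$$G^{-1}=-i\omega+2(\boldsymbol\Omega\cdot\hat{\mathbf k})\,\hat{\mathbf k}\times{}+k^2M+O(k^4),\qquad M_{in}=\mathcal P_{il}\,\tau_{ljmn}\hat k_j\hat k_m. \tag{7}$$

If $\omega\pm2\boldsymbol\Omega\cdot\hat{\mathbf k}$ are also nonzero, the leading term is invertible. Averaging $G$ over an ensemble of rotated and translated forces then preserves Eq. (7), with $\tau$ replaced by its mean. At $\omega=0$ this is the relation between viscosity and response used in Ref. [2].

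## III. The attainable axisymmetric tensors

### A. Eight stresses and seven forces

The molecular and Reynolds stresses are symmetric. Therefore the parts $\xi$ and $\zeta$ of the tensor of Ref. [2], which give antisymmetric stresses, vanish.

Under rotations about $\mathbf z=\boldsymbol\Omega/\Omega$, the strain and the stress each split into components of weights $0,1,2$, and the vorticity $\boldsymbol\varpi$ into weights $0,1$. An axisymmetric map has one coefficient for each matching pair of weight zero, and two for each matching pair of positive weight. The total is $(1+2+2)+(1+2)=8$. With $Z\mathbf x=\mathbf z\times\mathbf x$, the general form is

$$\begin{aligned}\tau A={}&2a_1S+2a_2\,\mathbf z\odot S\mathbf z+a_3(\mathbf z\cdot S\mathbf z)\,\mathbf z\otimes\mathbf z+2b_1(ZS-SZ)+2b_2\,\mathbf z\odot(\mathbf z\times S\mathbf z)\\&+c_2(\mathbf z\cdot\boldsymbol\varpi)\,\mathbf z\otimes\mathbf z+c_3\,\mathbf z\odot(\mathbf z\times\boldsymbol\varpi)+c_4\,\mathbf z\odot\boldsymbol\varpi.\end{aligned} \tag{8}$$

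The labels follow Ref. [2], up to normalization.

To find the force $-k^2M\mathbf U$, let $\theta$ be the angle between $\mathbf k$ and $\mathbf z$. Use the transverse basis $\mathbf e_1=\mathbf z\times\hat{\mathbf k}/\sin\theta$, $\mathbf e_2=\hat{\mathbf k}\times\mathbf e_1$, with matrix units $E_{ab}$ and $J=E_{21}-E_{12}$. Then $\mathbf z=\cos\theta\,\hat{\mathbf k}+\sin\theta\,\mathbf e_2$ and, omitting a factor $ik$, $2S=\hat{\mathbf k}\odot\mathbf U$ and $\boldsymbol\varpi=J\mathbf U$. Substitution gives

$$\begin{aligned}M={}&a_1+(a_2-c_3)\cos^2\theta+(a_2+c_3+a_3\cos^2\theta)\sin^2\theta\,E_{22}\\&+(b_1+c_4+b_2\cos2\theta)\cos\theta\,J+c_2\cos\theta\sin^2\theta\,E_{21}.\end{aligned} \tag{9}$$

Exactly seven combinations are visible in the force, since $b_1$ and $c_4$ enter only through their sum.

With $\mu=\cos\theta$ and $\varsigma=\sin\theta$, the nine force terms of Ref. [2] project, in order and up to constant factors, onto

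$$1,\quad \mu J,\quad \mu^3J,\quad \mu\varsigma^2E_{12},\quad \mu\varsigma^2E_{21},\quad \mu J,\quad \varsigma^2E_{22},\quad \mu^2,\quad \mu^2\varsigma^2E_{22}.$$

The second and sixth coincide, and $\mu J-\mu^3J=\mu\varsigma^2(E_{21}-E_{12})$. These terms thus span the same space as Eq. (9). Contrary to the conclusion of Ref. [2], no transverse force requires an antisymmetric stress. This is an instance of the known freedom to symmetrize the stress [4,11].

### B. Realization of all the coefficients

Our main result says that the dynamics imposes no further restriction.

**Theorem.** *For every $\tau_*\in\mathcal C$ and $\varepsilon>0$ there is an admissible force $\mathbf f$, independent of $\boldsymbol\Omega$, such that*

$$\sup_K|\tau_f-\tau_*|<\varepsilon.$$

*Given any continuous linear map $\Lambda:\mathcal C\to\mathbb R^N$, the force can be chosen so that also $\Lambda\tau_f=\Lambda\tau_*$.*

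The theorem assumes no symmetry of $\tau_*$. To obtain isotropic forcing, let $\tau_*\in\mathcal C$ have the form (8), with coefficients that are continuous functions of $(\Omega,\omega)$. We only require that all but $a_1$ vanish at $\Omega=0$.

**Corollary.** *For every such $\tau_*$ and $\varepsilon>0$ there is a stationary, homogeneous, isotropic and reflection-invariant random force, independent of $\boldsymbol\Omega$, with these properties:*

1. *Each realization drives a flow that is globally attracting in its cell, and whose viscosity tensor is within $\varepsilon$ of $\tau_*$ throughout $K$.*
2. *The mean tensor has the form (8) and equals $\tau_*$ exactly at any finitely many values of $(\Omega,\omega)$ chosen in advance.*

*In particular, at each $\Omega\ne0$ and $\omega=0$, the attainable coefficients $(a_1,a_2,a_3,b_1,b_2,c_2,c_3,c_4)$ fill $\mathbb R^8$.*

To deduce this, take the random force $R\,\mathbf f(R^{-1}\mathbf x+\mathbf x_0,t+t_0)$. The rotation $R$, the point $\mathbf x_0$ of the cell and the time $t_0\in[0,T]$ are independent and uniformly distributed. The law is stationary, homogeneous and rotation invariant, and it is reflection invariant because $\mathbf f$ is odd.

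At angular velocity $\boldsymbol\Omega$, a realization drives a rotated copy of the flow that $\mathbf f$ drives at $R^{-1}\boldsymbol\Omega$. Its tensor is $R\cdot\tau_f(R^{-1}\boldsymbol\Omega,\omega)$. Since $R\cdot\tau_*(R^{-1}\boldsymbol\Omega,\omega)=\tau_*(\boldsymbol\Omega,\omega)$, the first property follows. The average over $R$ is covariant under rotations, hence axisymmetric. Taking for $\Lambda$ the values of this average at the chosen points gives the second property.

### C. Dissipation and inertial waves

The power dissipated by a plane wave is proportional to $\mathrm{Re}\,(\mathbf U^*\cdot M\mathbf U)$. Its positivity is thus an additional assumption about the flow. It does not follow from isotropic forcing, even together with stability in the cell. The corollary also provides flows whose mean static tensor contains only the nondissipative terms $b_1$ and $b_2$.

Because the frequency is controlled too, the result applies to inertial waves. Take $\omega_0>2\Omega_0$ and a target independent of $\omega$. Suppose that $4\Omega\cos\theta$ is not a multiple of $2\pi/T$. In the basis of circular polarizations, the off-diagonal entries of Eq. (7) affect its zeros only at order $k^4$. For every realization, these zeros are

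$$\omega_\pm=\mp2\Omega\cos\theta\pm\tfrac12k^2(M_{12}-M_{21})-\tfrac i2k^2(M_{11}+M_{22})+O(\varepsilon k^2)+O(k^4), \tag{10}$$

with $M$ given by Eq. (9). To this accuracy, the damping rate divided by $k^2$ can be any even quartic in $\cos\theta$, and the frequency shift divided by $k^2$ can be any odd cubic.

## IV. Construction of the forcing

A *burst* is a smooth, odd, solenoidal force of finite duration applied to the fluid at rest. We solve Eq. (5) along the resulting flow, starting from $\mathbf W=0$, and expand $\mathbf W=\mathbf W_0+\mathbf W_1+\cdots$ in powers of $\boldsymbol\kappa=i\mathbf k$. The field $\mathbf W_0$ is even and $\mathbf W_1$ is odd. The *yield* $Y\in\mathcal C$ of the burst is defined by

$$YA=-\int_0^\infty\langle\mathbf v\odot\mathbf W_1\rangle\,dt. \tag{11}$$

A burst repeated with a long period $T$ should contribute $Y/T$ to the viscosity. We shall make $Y$ of order $T$ while keeping the integral in Eq. (3) of order $\sqrt T$.

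Each burst has two stages. A strong, brief shear writes the large-scale gradient into $\mathbf W_1$. A weak force then reads it out as a stress.

### A. Writing the velocity gradient

Choose a nonzero lattice vector $\mathbf p$, a real vector $\mathbf e\perp\mathbf p$ and a real number $\lambda$. Fix smooth functions $\alpha(s),\beta(s)$ with compact support in $0<s<1$ and $\int(\dot\alpha\beta-\alpha\dot\beta)\,ds=2/5$. With $\psi=\mathbf p\cdot\mathbf x$, set

$$\Phi(\psi,s)=\sqrt T\,\big[\alpha(s)\sin2\psi+\lambda\beta(s)\sin3\psi\big],\qquad \mathbf v^0=\delta^{-1}\,\Phi_s(\psi,t/\delta)\,\mathbf e. \tag{12}$$

During $0\le t\le\delta$ we apply the force $\partial_t\mathbf v^0$, which does not depend on $\boldsymbol\Omega$.

The flow depends only on $\psi$ and is perpendicular to $\mathbf p$. The nonlinear term therefore vanishes, and

$$\mathbf v=\mathbf v^0-L\int_0^te^{-(t-t')L}\mathbf v^0(t')\,dt'.$$

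The last term is bounded by $C\sqrt T$, uniformly in $\delta\le1$. Since $\int_0^\delta\mathbf v^0dt=0$, we also have $\mathbf v(\delta)\to0$ as $\delta\to0$ at fixed $T$.

The field $\mathbf W_0$ contains only the harmonics 2 and 3 of $\psi$, and $\mathbf W_1$ only harmonics up to 6. They obey a finite linear system of ordinary differential equations. In the time $s=t/\delta$, the terms containing $\nu$, $\boldsymbol\Omega$ or $\omega$ carry a factor $\delta$, while $\delta\,\mathbf v\to\Phi_s\mathbf e$. The solution therefore converges, uniformly on $K$, to

$$\begin{aligned}\mathbf W_0&=-(\mathbf U\cdot\mathbf p)\,\Phi_\psi\,\mathbf e,\\ \mathbf p\cdot\mathbf W_1&=(\boldsymbol\kappa\cdot\mathbf e)(\mathbf U\cdot\mathbf p)\,\Phi,\\ \partial_s\mathbf W_1^\perp&=-(\boldsymbol\kappa\cdot\mathbf e)\,\Phi_s\,\mathbf U^\perp+(\boldsymbol\kappa\cdot\mathbf e)(\mathbf U\cdot\mathbf p)\,(\Phi_s\Phi_\psi-\Phi\,\Phi_{s\psi})\,\mathbf e.\end{aligned} \tag{13}$$

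Here $\perp$ denotes the part perpendicular to $\mathbf p$. The first line comes from the source $\mathbf U\cdot\nabla\mathbf v$. The second is the condition $\nabla\cdot\mathbf W_1+\boldsymbol\kappa\cdot\mathbf W_0=0$. The third collects $(\mathbf v\cdot\boldsymbol\kappa)(\mathbf U+\mathbf W_0)$ and $\mathbf W_1\cdot\nabla\mathbf v$.

From Eq. (12),

$$\Phi_s\Phi_\psi-\Phi\,\Phi_{s\psi}=\tfrac12\lambda T\,(\dot\alpha\beta-\alpha\dot\beta)(\sin5\psi-5\sin\psi).$$

Thus $\mathbf W_1$ consists of a constant vector times $\Phi$, plus the harmonics 1 and 5. The first part contributes to Eq. (11) a multiple of $\int\langle\Phi_s\Phi\rangle\,ds=0$. The second part is orthogonal to $\Phi_s$. In the limit, this stage has no yield, and it ends in the state

$$\mathbf v=0,\qquad \mathbf W_0=0,\qquad \mathbf W_1=-\lambda T\,(\mathbf e\cdot A\mathbf p)\,\mathbf w_p,\qquad \mathbf w_p=\mathbf e\,\big(\sin\psi-\tfrac15\sin5\psi\big). \tag{14}$$

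The basic flow has returned to rest, but the perturbation retains a record of $A$ of size $T$.

### B. Reading the record

A *reader* is a burst $\mathbf g$ with $\int\|\mathbf g\|_4\,dt<c_0$. The energy estimate

$$\frac{d}{dt}\|\mathbf u\|_4\le(-\nu+C\|\mathbf u\|_4)\|\mathbf u\|_4+\|\mathbf g\|_4$$

holds for every $\boldsymbol\Omega$. For $c_0$ small, it shows that the solution with force $\mathbf g$ and sufficiently small initial value $\mathbf u_0$ is global and decays like $e^{-\nu t/2}$. The integrated stress

$$\mathcal R_g(\mathbf u_0)=\int_0^\infty e^{i\omega t}\langle\mathbf u\otimes\mathbf u\rangle\,dt$$

is then a smooth function of $\mathbf u_0\in H^4$ near zero, uniformly on $K$. Its derivative at zero is

$$\rho_g[\mathbf w]=\int_0^\infty e^{i\omega t}\langle\mathbf v\odot\mathbf w(t)\rangle\,dt, \tag{15}$$

where $\mathbf w(t)$ solves the linearized equation with initial value $\mathbf w$. We extend $\rho_g$ linearly to complex $\mathbf w$.

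Apply a reader just after the writing stage. By linearity, $\mathbf W_1$ is the field that the reader alone would produce, plus the free evolution of the record (14). The yield depends continuously on the state at $t=\delta$, which lies in a fixed finite-dimensional space. Hence the yield of the whole burst satisfies

$$\lim_{\delta\to0}Y=\lambda T\,B+Y_g,\qquad BA=(\mathbf e\cdot A\mathbf p)\,\rho_g[\mathbf w_p], \tag{16}$$

uniformly on $K$ and for bounded $\lambda$. Here $Y_g$ is the yield of the reader alone, which does not depend on $T$.

**Lemma.** *As $\mathbf p$, $\mathbf e$ and $\mathbf g$ vary, the real span of the functions $B$ is dense in $\mathcal C$.*

*Proof.* Let $\mathbf n$ be a unit vector along a lattice direction, and let $\mathbf y\ne0$ be a complex vector with $\mathbf y\cdot\mathbf n=0$. Consider continuous functions $X$ from $K$ to the complex symmetric traceless matrices. Let $\mathcal S(\mathbf n,\mathbf y)$ consist of those $X$ whose uniform distance to the complex span of

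$$\{\rho_g[\mathbf y\sin\mathbf p\cdot\mathbf x]:\ \mathbf g\text{ a reader}\}$$

tends to zero as $\mathbf p\to\infty$ through the lattice vectors in the direction $\mathbf n$. This is a closed linear space.

We may include in a reader a small *impulse*, which instantaneously adds a smooth odd solenoidal field to the velocity. An impulse is a limit of smooth forces, and $\rho_g$ converges uniformly in this limit. Derivatives with respect to the strength of an impulse also belong to the closed span. Three operations are enough.

*(i) Detection.* Use the single impulse $\eta\,\mathbf b\sin\mathbf p\cdot\mathbf x$ at $t=0$, with real $\mathbf b\perp\mathbf n$. The derivative of Eq. (15) at $\eta=0$ is

$$\tfrac12\int_0^\infty e^{i\omega t}\,\mathbf b(t)\odot\mathbf y(t)\,dt,$$

where both amplitudes evolve under $e^{-tL}$. Multiplied by $4\nu p^2$, it converges uniformly to $\mathbf b\odot\mathbf y$ as $p\to\infty$. This constant therefore belongs to $\mathcal S(\mathbf n,\mathbf y)$.

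*(ii) Storage.* Delaying a reader by a time $t\ge0$ replaces $\rho_g[\mathbf w]$ by $e^{i\omega t}\rho_g[e^{-tL}\mathbf w]$. Take $\mathbf y=\mathbf h$ and use Eq. (2). The factor $e^{-\nu p^2t}$ is constant on $K$, so it can be absorbed in the coefficients of a linear combination. Hence $\mathcal S(\mathbf n,\mathbf h)$ is invariant under multiplication by $e^{it(\omega+2\boldsymbol\Omega\cdot\mathbf n)}$.

*(iii) Transfer.* We claim that

$$\mathcal S(\mathbf n',\mathbf y')\subset\mathcal S(\mathbf n,\mathbf y)\quad\text{whenever}\quad\mathbf n\cdot\mathbf n'\ne0,\quad \mathbf y\cdot\mathbf n'\ne0. \tag{17}$$

Fix a lattice vector $\mathbf p'$ along $\mathbf n'$, a reader $\mathbf g$, a time $t>0$ and a real vector $\mathbf a\perp\mathbf n$. Put $\mathbf q=\mathbf p'-\mathbf p$ and $\mathbf a_p=\mathcal P(\mathbf q)\mathbf a$, so that $\mathbf a_p\to\mathbf a$ as $p\to\infty$. Let

$$\mathbf w=\mathbf y\sin\mathbf p\cdot\mathbf x,\qquad \boldsymbol\phi=\mathbf a_p\sin\mathbf q\cdot\mathbf x.$$

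Apply the impulse $\eta\boldsymbol\phi$ at time zero, followed by $\mathbf g$ delayed by $t$. For large $p$, the derivative at $\eta=0$ of the resulting $\rho[\mathbf w]$ is

$$e^{i\omega t}\Big\{\rho_g[\mathbf u_\times(t)]+D^2\mathcal R_g(0)\big[e^{-tL}\mathbf w,\,e^{-tL}\boldsymbol\phi\big]\Big\}, \tag{18}$$

where

$$\mathbf u_\times(t)=-\int_0^te^{-(t-t')L}\,\mathcal P\big(\mathbf w\cdot\nabla\boldsymbol\phi+\boldsymbol\phi\cdot\nabla\mathbf w\big)(t')\,dt'.$$

In this integral $\mathbf w$ and $\boldsymbol\phi$ evolve under $e^{-t'L}$. Times before $t$ do not contribute to Eq. (18), because $\mathbf q\ne\pm\mathbf p$.

The second term of Eq. (18) is exponentially small in $p^2$. So is the part of $\mathbf u_\times(t)$ with wave vector $\mathbf p-\mathbf q=2\mathbf p-\mathbf p'$. The remaining part has wave vector $\mathbf p'$, and its source decays at the rate $\nu(p^2+q^2)\to\infty$. Since $\mathbf y\cdot\mathbf q=\mathbf y\cdot\mathbf p'$ and $\mathbf a_p\cdot\mathbf p=\mathbf a_p\cdot\mathbf p'$, we obtain, uniformly on $K$,

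$$-2\nu(p^2+q^2)\,\mathbf u_\times(t)\longrightarrow e^{-tL}\,(\Gamma\mathbf a)\sin\mathbf p'\cdot\mathbf x,\qquad \Gamma\mathbf a=\mathcal P(\mathbf p')\big[(\mathbf y\cdot\mathbf p')\,\mathbf a+(\mathbf a\cdot\mathbf p')\,\mathbf y\big].$$

The map in square brackets acts on the complex plane perpendicular to $\mathbf n$, with determinant $2(\mathbf y\cdot\mathbf p')^2\ne0$. The projector $\mathcal P(\mathbf p')$ maps this plane onto the plane perpendicular to $\mathbf n'$, because $\mathbf n\cdot\mathbf n'\ne0$. So some complex $\mathbf a$ solves $\Gamma\mathbf a=\mathbf y'$. Using its real and imaginary parts in two separate impulses, we find

$$e^{i\omega t}\rho_g[e^{-tL}\mathbf y'\sin\mathbf p'\cdot\mathbf x]\in\mathcal S(\mathbf n,\mathbf y).$$

Letting $t\to0$ shows that $\rho_g[\mathbf y'\sin\mathbf p'\cdot\mathbf x]$ belongs to $\mathcal S(\mathbf n,\mathbf y)$ for every $\mathbf g$ and $\mathbf p'$. This proves Eq. (17).

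Any two pairs $(\mathbf n,\mathbf y)$ and $(\mathbf n',\mathbf y')$ can be linked by two uses of Eq. (17). Choose an intermediate lattice direction $\mathbf n''$, with circular polarization, that is not parallel to $\mathbf n'$ and has nonzero scalar products with $\mathbf n$, $\mathbf n'$ and $\mathbf y$. Consequently, all the spaces $\mathcal S(\mathbf n,\mathbf y)$ are one space $\mathcal S$.

By (i), $\mathcal S$ contains all constants. Differentiating (ii) at $t=0$ shows that $\mathcal S$ is invariant under multiplication by $\omega+2\boldsymbol\Omega\cdot\mathbf n$. Taking $\mathbf n$ along the six coordinate directions gives invariance under multiplication by $\omega$ and by each component of $\boldsymbol\Omega$. So $\mathcal S$ contains all polynomials and, by the Weierstrass theorem, all continuous functions.

The proof of (iii) is unchanged when $\mathbf w$ is replaced by $\mathbf w_p$. Indeed, the fifth harmonic only adds the wave vectors $4\mathbf p+\mathbf p'$ and $6\mathbf p-\mathbf p'$, whose contributions are exponentially small. Hence, for any $\mathbf n$ and any real nonzero $\mathbf e\perp\mathbf n$, every function $(\mathbf e\cdot A\mathbf n)\,X$ lies in the closed complex span of the $B$'s.

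The functionals $\mathbf e\cdot A\mathbf n$ span the dual of the traceless matrices. If they all vanish, then every lattice vector is an eigenvector of $A$, which forces $A$ to be a multiple of the identity and hence zero. The complex span of the $B$'s is therefore dense in the continuous functions $K\to\mathcal V\otimes\mathbb C$.

Finally, each $B$ belongs to $\mathcal C$. Averaging an approximation of an element of $\mathcal C$ with its complex conjugate at $-\omega$ makes the coefficients real without increasing the error. ∎

### C. Periodic sequences of bursts

Take $m$ bursts, with functions $B_1,\dots,B_m$ and numbers $\lambda_1,\dots,\lambda_m$ in a bounded set. Start them at the times $0,T/m,\dots,(m-1)T/m$, and repeat with period $T$.

For each large $T$, choose $\delta$ so small that each yield $Y_j$ differs from its limit (16) by at most one. The appendix shows that the resulting force is admissible and that

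$$\tau_f=\tau_\nu+\frac1T\sum_jY_j+O(e^{-\gamma T}),\qquad\gamma>0,$$

where $\tau_\nu A=2\nu S$. It follows that

$$\tau_f=\tau_\nu+\sum_j\lambda_jB_j+O(1/T), \tag{19}$$

uniformly on $K$ and in the $\lambda_j$. Together with the lemma, this proves the approximation statement of the theorem.

For the exact constraints, we may suppose that $\Lambda$ is onto. By the lemma, it maps the span of the $B$'s onto $\mathbb R^N$. Choose $X_1,\dots,X_N$ in this span that are mapped to the coordinate vectors, and $r_0>0$ with $r_0\sum_i\|X_i\|<\varepsilon/3$. Next choose $X_0$ in the span with

$$\|\tau_\nu+X_0-\tau_*\|<\varepsilon/3,\qquad |\Lambda(\tau_\nu+X_0-\tau_*)|<r_0/2.$$

For $r\in\mathbb R^N$ with $|r|\le r_0$, let $\mathbf f(r)$ be the force built for $X_0+\sum_ir_iX_i$, with common values of $T$ and $\delta$. Take $T$ so large that the error in Eq. (19) is below $\varepsilon/3$ and its image under $\Lambda$ is below $r_0/2$. Then

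$$r\mapsto r-\Lambda(\tau_{f(r)}-\tau_*)$$

maps the ball $|r|\le r_0$ continuously into itself. By Brouwer's theorem it has a fixed point. There $\Lambda\tau_f=\Lambda\tau_*$ and $\|\tau_f-\tau_*\|<\varepsilon$, which completes the proof.

## V. Connection with other approaches

Our definition of the viscosity is that of Dubrulle and Frisch [7], with rotation and a finite frequency added. In the multiscale studies [7–9], the basic flow is prescribed and its viscosity is computed. Here the viscosity is prescribed, and one force must produce it for a continuum of different equations. The question resembles the realizability problem for elastic composites, solved by Milton and Cherkaev [12], although the answer there is restricted by positivity of the elastic energy.

Perturbative and quasilinear theories [5,6] give the coefficients as definite functions of the rotation rate for specified statistics. The corollary shows that no such function can follow from the equation of motion and isotropy alone. It also shows that rotation by itself can generate every term of Eq. (8). It does not decide the conjecture of Ref. [5], which concerns a particular Gaussian forcing at lowest order in its amplitude.

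Several ideas in the proof come from other fields. Using free precession and polynomial approximation to treat a continuum of parameters is the method of ensemble control, developed for the Bloch equation by Li and Khaneja [13]; see also Ref. [14]. The area law in Eq. (14) is the usual effect of a closed loop of two controls. Transferring a signal between Fourier modes through the nonlinear term follows Agrachev and Sarychev [15]. Concentrating a flow in time, so that quadratic averages survive while linear ones become small, is the temporal intermittency of Cheskidov and Luo [16]. What is specific to the present problem is the writing stage, which leaves an arbitrarily large record in the perturbation and returns the basic flow to rest in the limit $\delta\to0$, for all $\boldsymbol\Omega$ at once.

## VI. Conclusions

We have replaced the list of allowed viscosity tensors of a homogeneous rotating fluid by the exact attainable set under isotropic forcing:

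- The stress has eight coefficients and the transverse force has seven. Antisymmetric stresses are neither generated nor needed.
- At any nonzero rotation rate, every value of the eight coefficients occurs exactly.
- With one forcing, their dependence on rotation rate and frequency can approximate any continuous functions on a bounded range, subject only to reality and to isotropy at $\Omega=0$.

The forcing that we construct is non-Gaussian and strongly intermittent, and its realizations drive periodic flows rather than developed turbulence. The ensemble is not ergodic, although every realization has nearly the prescribed tensor. The viscosity describes linear response in the limit $k\to0$ at fixed forcing. Stability refers to the periodicity cell, since long waves must grow when the prescribed damping is negative.

Restrictions may therefore hold for narrower classes, such as Gaussian forcing that is white in time. Any such restriction must use more about the forcing than its symmetry.

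## Appendix: Estimates for widely spaced bursts

Let $\Theta=T/m$, and measure time from the start of each slot of length $\Theta$. Constants are independent of $T$, of small $\delta$, of $(\boldsymbol\Omega,\omega)\in K$ and of the bounded $\lambda_j$. We call a quantity *negligible* if it is $O(e^{-\gamma T})$ for some $\gamma>0$. Multiplying by $e^{C\sqrt T}$ preserves this property.

**The basic flow.** Let $\mathbf v_j$ be the flow of the isolated $j$th burst. For $\delta$ small enough, depending on $T$, Secs. IV A and IV B give

$$\int_0^\infty\|\mathbf v_j\|_4\,dt\le C\sqrt T,\qquad \|\mathbf v_j(t)\|_4\le Ce^{-\nu t/2}\quad(t\ge\delta). \tag{A1}$$

If $\mathbf u=\mathbf v_j+\mathbf d$ solves Eq. (1) with the same force, the standard difference estimate [17] is

$$\frac d{dt}\|\mathbf d\|_3\le\big(-\nu+C\|\mathbf v_j\|_4+C\|\mathbf d\|_3\big)\|\mathbf d\|_3.$$

The Coriolis term drops out, because it is antisymmetric and commutes with derivatives.

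Suppose that $\|\mathbf d(0)\|_3\le e^{-\nu\Theta/4}$. For large $T$, a continuation argument shows that the solution exists throughout the slot, with

$$\|\mathbf d(t)\|_3\le e^{C\sqrt T-\nu t/2}\,\|\mathbf d(0)\|_3.$$

With Eq. (A1), this gives $\|\mathbf u(\Theta)\|_3\le e^{-\nu\Theta/4}$. The evolution over one period thus maps the odd solenoidal fields with $\|\mathbf u\|_3\le e^{-\nu\Theta/4}$ into themselves. All these solutions satisfy $\int_0^T\|\mathbf u\|_{C^1}dt\le C\sqrt T$.

This set of fields is complete in the $L^2$ metric, and Eq. (4) makes the period map a contraction. Its fixed point is a periodic solution $\mathbf v$, smooth by parabolic regularity, which satisfies Eq. (3) for large $T$. In slot $j$, the difference $\mathbf d=\mathbf v-\mathbf v_j$ is negligible in $H^3$, and hence in $C^1$.

**The cell problem.** We allow complex $\mathbf k$ with $|\mathbf k|\le k_0$. On the lattice mode $\mathbf l\ne0$, the projector $\mathcal P_k$ is

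$$1-\frac{(\mathbf l+\mathbf k)\otimes(\mathbf l+\mathbf k)}{(\mathbf l+\mathbf k)\cdot(\mathbf l+\mathbf k)}.$$

It is analytic in $\mathbf k$ and differs from its adjoint by $O(|\mathbf k|/l)$. Since $\mathcal P_k\mathbf W=\mathbf W$, the $L^2$ product satisfies

$$(\mathbf W,\mathcal P_kQ\mathbf N)=(\mathbf W,\mathbf N)+O\big(|\mathbf k|\,\|\mathbf W\|_0\|Q\mathbf N\|_{-1}\big)$$

for any field $\mathbf N$. Apply this to the bracket in Eq. (5), and choose $k_0$ small in terms of $\Omega_0/\nu$. We obtain

$$\frac12\frac d{dt}\|\mathbf W\|_0^2+\frac\nu2\|\nabla\mathbf W\|_0^2\le C_1\|\mathbf v\|_{C^1}\big(\|\mathbf W\|_0^2+|\mathbf U|\,\|\mathbf W\|_0\big), \tag{A2}$$

where $C_1\ge1$ is a numerical constant.

We fix $c_*=1/(4C_1)$. Under Eq. (3), the period map of Eq. (5) is then a strict contraction. Its fixed point is unique, analytic in $\mathbf k$, and continuous in $\boldsymbol\Omega$, $\omega$ and the $\lambda_j$. The same estimate applies to periodic $\mathbf U(t)$ and to $\omega$ near the real axis, as needed in Eqs. (7) and (10).

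**Additivity of the yields.** Take $|\mathbf U|=1$, and let $\mathbf W^{(j)}$ be the solution of Eq. (5) for the isolated burst $j$. Equations (A1) and (A2) give

$$\|\mathbf W^{(j)}(t)\|_0\le e^{C\sqrt T-\nu t/4}.$$

In slot $j$, the difference $\mathbf D=\mathbf W-\mathbf W^{(j)}$ obeys Eq. (5) with $\mathbf U=0$ and with the source

$$-\mathcal P_kQ\big[\mathbf d\cdot\nabla_k(\mathbf U+\mathbf W^{(j)})+(\mathbf U+\mathbf W^{(j)})\cdot\nabla\mathbf d\big].$$

This source is negligible in $H^{-1}$. Absorbing it with half of the viscous term in Eq. (A2) gives

$$\|\mathbf D(t)\|_0\le e^{C\sqrt T-\nu t/4}\,\|\mathbf D(0)\|_0+\text{negligible}.$$

The initial value of $\mathbf D$ in the next slot is $\mathbf W^{(j)}(\Theta)+\mathbf D(\Theta)$. By periodicity, the largest of the $m$ initial norms is at most half of itself plus a negligible quantity. Hence $\mathbf D$ is negligible at all times.

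Using Eq. (A1) once more, we conclude that

$$\int_0^T\langle\mathbf v\odot\mathbf W\rangle\,dt-\sum_j\int_0^\infty\langle\mathbf v_j\odot\mathbf W^{(j)}\rangle\,dt$$

is negligible, uniformly for complex $|\mathbf k|\le k_0$. By Cauchy's estimate, so is its linear term in $\mathbf k$. This is the relation between $\tau_f$ and the yields used in Sec. IV C.
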